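# The matrix Cauchy law for the K-matrix by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fyodorov, Khoruzhenko and Nock proved that the K-matrix $W^*(E-H)^{-1}W$ of a unitary invariant random Hamiltonian converges in law to a matrix Cauchy distribution. We give a short proof whose only asymptotic input is the weak convergence of the empirical eigenvalue distribution. We write down a vector field that almost preserves the law of $(H,W)$ and almost rotates a Cayley transform of $K$. Uniqueness of Haar measure then identifies the limit. The same proof covers the orthogonal and symplectic classes and non-polynomial potentials.

## 1. The theorem and its context

Let $\beta=1,2,4$ and, correspondingly, $\mathbb F=\mathbb R,\mathbb C,\mathbb H$. Let $\mathcal H_n$ be the real vector space of self-adjoint $n\times n$ matrices over $\mathbb F$. We write $\operatorname{tr}$ for the real part of the trace and $\|\cdot\|$ for the operator norm. When $\beta=4$, we represent quaternions by $2\times2$ complex blocks in order to multiply by complex scalars. Traces, determinants and lists of eigenvalues then count each Kramers pair once.

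Let $V\in C^2(\mathbb R)$ satisfy, for some $p\ge2$ and $c,C>0$,
$$
xV'(x)\ge c|x|^p-C,\qquad |V''(x)|\le C(1+|x|)^{p-2}. \tag{V}
$$
Every real polynomial of even degree $p\ge 2$ with positive leading coefficient qualifies. Let $H\in\mathcal H_N$ have density proportional to $\exp(-\frac{\beta N}{2}\operatorname{tr}V(H))$, and let $\rho$ be its limiting eigenvalue density (see §2.1).

Fix $M\ge1$ and $\gamma>0$. The coupling matrix $W\in\mathbb F^{N\times M}$ is of one of two kinds:

- *fixed*: deterministic, with $W^*W=\gamma I$;
- *Gaussian*: independent of $H$, with density proportional to $\exp(-\frac{\beta N}{2\gamma}\operatorname{tr}W^*W)$.

**Theorem.** *Fix $E$ with $\rho(E)>0$, and put*
$$
\epsilon=\tfrac12\gamma V'(E),\qquad \lambda=\pi\gamma\rho(E),\qquad \kappa=\tfrac12(\beta M+2-\beta).
$$
*For either kind of coupling, $K=W^*(E-H)^{-1}W$ converges in law as $N\to\infty$ to the distribution on $\mathcal H_M$ with density proportional to*
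$$
\det\big(\lambda^2+(K-\epsilon)^2\big)^{-\kappa}.
$$
*The scattering matrix $S=(1-iK)(1+iK)^{-1}$ converges in law to the Poisson kernel distribution, whose density with respect to Dyson's circular ensemble is proportional to*
$$
|\det(1-\bar\sigma S)|^{-2\kappa},\qquad \sigma=\frac{1-\lambda-i\epsilon}{1+\lambda+i\epsilon}.
$$

Taking $W$ to be the first $M$ columns of the identity gives the limit law of an $M\times M$ diagonal block of the resolvent.

### Previous results

Brouwer [6] derived these laws, exactly at finite $N$ and for $\beta=1,2,4$, when $H$ is itself matrix Cauchy. He conjectured that they are universal.

Fyodorov, Khoruzhenko and Nock [10] proved the theorem for $\beta=2$ and even polynomial $V$. Theirs is the only proof for general $M$ that I know of. It has three parts.

1. The characteristic function of $K$ is computed as a confluent limit of the Strahov–Fyodorov asymptotics for ratios of characteristic polynomials [14]. Those asymptotics rest on Riemann–Hilbert analysis.
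2. The result is matched with the Fourier transform of the Cauchy law, using the Harish-Chandra–Itzykson–Zuber (HCIZ) formula and identities for determinants of Bessel functions.
3. Fixed couplings are treated by a second HCIZ integral and a saddle-point argument.

A footnote in [10] adds that the asymptotics in part 1 persist for more general weights [5]. Weights outside (V) are not considered here.

Aizenman and Warzel [1] explained the scalar Cauchy law in great generality. For the Gaussian orthogonal ensemble with $M=2$, Fyodorov and Nock [11] obtained partial results.

### What is new

The proof below replaces all three parts of the original argument. It uses no orthogonal polynomials, characteristic polynomials, group integral formulas or special functions. It also assumes nothing about the eigenvalues below the macroscopic scale: no local law, no rigidity and no sine-kernel universality. This distinguishes it from an argument that would transfer Brouwer's result by quoting a universality theorem.

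The proof gives the theorem of [10] for both kinds of coupling. With no extra steps, it also gives the cases $\beta=1,4$ left open there, and all potentials satisfying (V). The new ingredient is the vector field (7), together with the identity (10).

Two ideas are borrowed.

- Identifying a limit law through integration by parts is the idea behind Stein's method and loop equations [12]. Bourgade and Huang [4] recently showed that the microscopic loop equations characterize the $\mathrm{Sine}_\beta$ process for rational $\beta$, by solving systems of Calogero–Moser–Sutherland type. Here the uniqueness step is just the uniqueness of Haar measure.
- The logarithmic cutoff in Step 1 is the Mermin–Wagner device [13, 9]. Chabredier and Leblé [7] use this method to prove translation invariance for the one-dimensional log-gas.

No result from these papers is used.

## 2. Standard facts

Let $x_1,\dots,x_N$ be the eigenvalues of $H$, and let $\mu_N$ be their empirical probability measure. Write
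$$
g[x,y]=\frac{g(x)-g(y)}{x-y},\qquad g[x,x]=g'(x).
$$

### 2.1. The global law

The measures $\mu_N$ converge weakly, in probability, to a deterministic compactly supported probability measure $\mu$ [2, §2.6.1]. This is the only random matrix limit theorem we quote, and it is already needed to define $\rho$.

We use two routine consequences, which are proved in the Appendix for completeness. First, $\mu$ has a continuous density $\rho$, and
$$
\int V'[E,x]\,d\mu(x)=\tfrac14V'(E)^2+\pi^2\rho(E)^2\qquad\text{whenever }\rho(E)>0. \tag{1}
$$
Second, let $g$ be continuous and $o(|x|^p)$ at infinity, and let $W$ be Gaussian with $\gamma=1$. Then
$$
\int g\,d\mu_N\to\int g\,d\mu,\qquad W^*g(H)W\to\Big(\int g\,d\mu\Big)I\qquad\text{in }L^1. \tag{2}
$$

### 2.2. The circular ensemble

The compact set $\mathcal C=\{e^{iA}:A\in\mathcal H_M\}$ consists of the symmetric unitary matrices for $\beta=1$, all unitary matrices for $\beta=2$, and the self-dual unitary matrices for $\beta=4$. Dyson's circular ensemble [8] is a probability measure on $\mathcal C$ that is invariant under the maps
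$$
U\mapsto e^{iA}Ue^{iA},\qquad A\in\mathcal H_M. \tag{3}
$$
It is the only such measure. Indeed, these maps are isometries of $\mathcal C$ that carry $I$ to any given point. The closed group they generate is therefore compact and transitive, so it has a unique invariant probability measure on $\mathcal C$.

The Cayley transform $Z\mapsto U=(1-iZ)(1+iZ)^{-1}$ is a homeomorphism from $\mathcal H_M$ onto an open subset of $\mathcal C$ of full measure. Under it, the circular ensemble corresponds to the density proportional to $\det(1+Z^2)^{-\kappa}$. To see this, note that both laws are conjugation invariant. The substitution $u_j=(1-iz_j)/(1+iz_j)$ turns Dyson's eigenvalue density $\prod_{j<k}|u_j-u_k|^\beta$ into a constant times
$$
\prod_{j<k}|z_j-z_k|^\beta\prod_j(1+z_j^2)^{-\kappa},
$$
which is the eigenvalue density of the stated law of $Z$.

### 2.3. Integration by parts

Consider a probability density proportional to $e^{-\Phi}$ on a Euclidean space. For a vector field $v$, write $\partial_v$ for the derivative along $v$, and put
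$$
\delta(v)=\partial_v\Phi-\operatorname{div}v.
$$
Integration by parts gives
$$
\mathbb E[\partial_vF]=\mathbb E[F\,\delta(v)]. \tag{4}
$$
In particular, $\mathbb E\,\delta(v)=0$. The product rule gives
$$
\partial_v\delta(v)=\Phi''(v,v)+\sum_{i,j}\partial_iv_j\,\partial_jv_i+\delta(\partial_vv).
$$
Taking $F=\delta(v)$ in (4) therefore yields the standard identity
$$
\mathbb E[\delta(v)^2]=\mathbb E\big[\Phi''(v,v)+\operatorname{Trace}\big((Dv)^2\big)\big]. \tag{5}
$$

Our densities decay faster than any power. We apply (4) only to $C^1$ functions and fields that grow at most polynomially together with their first derivatives. Hence there are no boundary terms.

Finally, we recall how to differentiate a matrix function [3, §V.3]. If $g\in C^1(\mathbb R)$, then $H\mapsto g(H)$ is $C^1$. In an eigenbasis of $H$, its derivative multiplies the $(j,k)$ entry by $g[x_j,x_k]$. As a linear map of $\mathcal H_N$, this derivative thus has the eigenvalues
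$$
g'(x_j)\ \text{ (once each)},\qquad g[x_j,x_k],\ j<k\ \text{ ($\beta$ times each)}. \tag{6}
$$

## 3. Proof of the theorem

Rescaling $W$, we may assume $\gamma=1$. In Steps 1–4, $W$ is Gaussian, so $(H,W)$ has density proportional to $e^{-\Phi}$ with
$$
\Phi=\tfrac{\beta N}{2}\big(\operatorname{tr}V(H)+\operatorname{tr}W^*W\big).
$$

### Step 1. A shift of the spectrum near $E$ that almost preserves the law

For $L>1$ put
$$
\psi(x)=\frac1{\log L}\int_1^L\cos\big(k(x-E)\big)\,\frac{dk}{k}.
$$
The map $H\mapsto\psi(H)$ is smooth with bounded derivatives. Since $0\le 1-\cos t\le t^2/2$, the function
$$
r(x)=\frac{1-\psi(x)}{(E-x)^2}
$$
is bounded for each $L$. Regard $\psi(H)/N$ as a vector field in the variable $H$, and put $\Delta=\delta(\psi(H)/N)$.

**Lemma.** $\displaystyle\lim_{L\to\infty}\lim_{N\to\infty}\mathbb E[\Delta^2]=0$.

*Proof.* By (5) and (6), and because $\psi(H)$ commutes with $H$,
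$$
\mathbb E[\Delta^2]=\frac\beta2\,\mathbb E\left[\int V''\psi^2\,d\mu_N+\iint\psi[x,y]^2\,d\mu_N(x)\,d\mu_N(y)\right]+O_L(1/N).
$$
The function $\psi[x,y]$ is bounded and continuous. By §2.1, the right side converges as $N\to\infty$ to the same expression with $\mu$ in place of $\mu_N$ and no error term. Since $\rho$ is bounded and compactly supported, this limit is at most a constant, independent of $L$, times
$$
\int\psi^2\,dx+\iint\psi[x,y]^2\,dx\,dy.
$$

The Fourier transform of $\psi$ has modulus $\pi/(|k|\log L)$ for $1\le|k|\le L$, and vanishes elsewhere. Plancherel's theorem gives $\int\psi^2\,dx\le\pi/(\log L)^2$. Writing $y=x+h$, it also gives
$$
\iint\psi[x,y]^2\,dx\,dy=\frac1{2\pi}\iint|\hat\psi(k)|^2\,\frac{|e^{ikh}-1|^2}{h^2}\,dh\,dk=\int|k|\,|\hat\psi(k)|^2\,dk=\frac{2\pi^2}{\log L}.
$$
Both quantities tend to zero as $L\to\infty$. ∎

### Step 2. The vector field

Fix $A\in\mathcal H_M$ and put $a=\operatorname{tr}A$. Define $v=(\dot H,\dot W)$ by
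$$
\boxed{\ \dot H=WAW^*-\frac aN\big(1-\psi(H)\big),\qquad \dot W=-\tfrac12V'(H)\,WA.\ } \tag{7}
$$
From now on a dot denotes $\partial_v$. Apart from the term $a\psi(H)/N$, the field has three pieces, which contribute to $\delta(v)$ as follows.

| piece | derivative of $\Phi$ | divergence |
|---|---|---|
| $WAW^*$ in $\dot H$ | $\frac{\beta N}2\operatorname{tr}\big(V'(H)WAW^*\big)$ | $0$ |
| $-a/N$ in $\dot H$ | $-\frac\beta2\,a\operatorname{tr}V'(H)$ | $0$ |
| $\dot W$ | $-\frac{\beta N}2\operatorname{tr}\big(W^*V'(H)WA\big)$ | $-\frac\beta2\,a\operatorname{tr}V'(H)$ |

The last divergence is the trace of a real-linear map of $W$, and is read off by diagonalizing $H$ and $A$. The two columns have the same sum, so these contributions to $\delta(v)$ cancel exactly. What remains is
$$
\delta(v)=a\Delta. \tag{8}
$$

### Step 3. The field rotates the Cayley transform

Almost surely, $E$ is not an eigenvalue of $H$. On this event put $G=(E-H)^{-1}$, so that $K=W^*GW$ and $\dot G=G\dot HG$. The product rule gives
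$$
\dot K=KAK-\tfrac12\big(A\,W^*V'(H)GW+W^*V'(H)GW\,A\big)-\frac aN\,W^*r(H)W.
$$
Let $Q(x)=V'[E,x]$. Then $V'(H)G=2\epsilon G-Q(H)$, and therefore
$$
\dot K=(K-\epsilon)A(K-\epsilon)+\lambda^2A+R, \tag{9}
$$
where
$$
R=\tfrac12(AB+BA)-\frac aN\,W^*r(H)W,\qquad B=W^*Q(H)W-(\epsilon^2+\lambda^2)I.
$$
The remainder $R$ contains no resolvent, so the global law controls it. By (1) and (2), $\mathbb E\|B\|\to0$. Also $\mathbb E\|W^*r(H)W\|\le M\sup|r|$. Hence
$$
\mathbb E\|R\|\to0\qquad\text{as }N\to\infty,\text{ for each fixed }L.
$$

Now put
$$
Z=\frac{K-\epsilon}{\lambda},\qquad T=(1+iZ)^{-1},\qquad U=(1-iZ)(1+iZ)^{-1}=2T-1.
$$
Then $\|T\|\le1$ and $\dot U=-2iT\dot ZT$. By (9), $\dot Z=\lambda(A+ZAZ)+R/\lambda$. Since $iZT=iTZ=1-T$,
$$
T(A+ZAZ)T=TAT-(1-T)A(1-T)=\tfrac12(AU+UA).
$$
We conclude that
$$
\boxed{\ \dot U=-i\lambda\,(AU+UA)-\frac{2i}{\lambda}\,TRT.\ } \tag{10}
$$

### Step 4. Passing to the limit

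Let $f$ be a polynomial in the real and imaginary parts of the entries of $U$. We claim that
$$
\mathbb E\big[Df(U)[\dot U]\big]=a\,\mathbb E\big[f(U)\,\Delta\big]. \tag{11}
$$
This is (4) combined with (8), except that the pole of $G$ needs attention.

Replace $G$ by $(E+i\eta-H)^{-1}$ with $\eta>0$, leaving $v$ unchanged. The algebra of Step 3 remains valid with $Q$ and $r$ replaced by $Q\chi$ and $r\chi^2$, where
$$
\chi(x)=\frac{E-x}{E+i\eta-x},\qquad|\chi|\le1.
$$
Now $\operatorname{Im}Z\le0$, so $\operatorname{Re}(1+iZ)\ge1$, and the bound $\|T\|\le1$ still holds. The regularized $U$ is thus a bounded smooth function of $(H,W)$ with polynomially bounded derivatives, and (4) gives (11) for it. By (10), the regularized $\dot U$ is bounded by a polynomial in $\|H\|$ and $\|W\|$, uniformly in $\eta$. Letting $\eta\downarrow0$ at fixed $N$ and $L$, dominated convergence proves (11).

Define
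$$
\mathcal L_Af(U)=Df(U)\big[i(AU+UA)\big]=\frac{d}{dt}\Big|_{t=0}f\big(e^{itA}Ue^{itA}\big).
$$
By (10) and (11),
$$
\big|\mathbb E\,\mathcal L_Af(U)\big|\le C_{f,A,\lambda}\big(\mathbb E|\Delta|+\mathbb E\|R\|\big).
$$
The left side does not depend on $L$. Letting $N\to\infty$ and then $L\to\infty$, and using the Lemma, we obtain $\mathbb E\,\mathcal L_Af(U)\to0$.

The matrices $U$ lie in the compact set $\mathcal C$. Let $\nu$ be any subsequential limit of their laws. Then $\int\mathcal L_Af\,d\nu=0$ for every $A$ and every polynomial $f$. Applying this to the polynomial $f_t(U)=f(e^{itA}Ue^{itA})$ gives
$$
\frac d{dt}\int f_t\,d\nu=\int\mathcal L_Af_t\,d\nu=0.
$$
Polynomials are dense in the continuous functions on $\mathcal C$, so $\nu$ is invariant under the maps (3). By §2.2, $\nu$ is the circular ensemble.

Thus $U$ converges in law to the circular ensemble. By §2.2 and the continuous mapping theorem, $Z$ converges in law to the density proportional to $\det(1+Z^2)^{-\kappa}$. Since $K=\epsilon+\lambda Z$, this proves the Cauchy law for Gaussian couplings.

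### Step 5. Fixed couplings and the scattering matrix

Keep $W$ Gaussian, with $N\ge M$, and put $P=W^*W$ and $W_0=WP^{-1/2}$. Then $W_0^*W_0=I$, and $W_0$ is independent of $H$. The law of $H$ is conjugation invariant, so
$$
W_0^*GW_0=P^{-1/2}KP^{-1/2}
$$
has the same law as the K-matrix of any fixed coupling. By (2), $P\to I$ in probability. By Slutsky's theorem, fixed couplings therefore give the same limit.

Finally, $S$ is a continuous function of $K$. Let $k_j$ be the eigenvalues of $K$, and let $s_j=(1-ik_j)/(1+ik_j)$ be those of $S$. By §2.2, the limit law of $S$ has density with respect to the circular ensemble proportional to
$$
\prod_j\left(\frac{\lambda^2+(k_j-\epsilon)^2}{1+k_j^2}\right)^{-\kappa}.
$$
This is the stated Poisson kernel, because
$$
|1-\bar\sigma s_j|^2=\frac{4}{|1+\lambda+i\epsilon|^2}\cdot\frac{\lambda^2+(k_j-\epsilon)^2}{1+k_j^2}.
$$
The theorem is proved. ∎

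## Appendix. Proof of the classical facts (1) and (2)

Let $\varphi\in C^1(\mathbb R)$ have bounded derivative. By (6), the identity $\mathbb E\,\delta(\varphi(H))=0$ is the first loop equation:
$$
\mathbb E\left[\int V'\varphi\,d\mu_N-\iint\varphi[x,y]\,d\mu_N(x)\,d\mu_N(y)\right]=O(1/N). \tag{12}
$$
By linearity it also holds for complex-valued $\varphi$.

**Proof of (2).** Taking $\varphi(x)=x$ in (12) and using (V) gives $\sup_N\mathbb E\int|x|^p\,d\mu_N<\infty$.

Given $H$, the matrix $W^*g(H)W$ has the law of $\frac1N\sum_jg(x_j)w_jw_j^*$, where the $w_j\in\mathbb F^M$ are independent standard Gaussian vectors with $\mathbb E\,w_jw_j^*=I$. For bounded continuous $g$, its conditional mean is $(\int g\,d\mu_N)I$, and its entries have conditional variance $O(1/N)$. In this case (2) follows from the global law.

For general $g$ and any $\tau>0$, write $g$ as a bounded continuous function plus a function bounded in modulus by $\tau|x|^p$. By the moment bound, the second part contributes $O(\tau)$ in $L^1$, uniformly in $N$. Let $\tau\to0$. ∎

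**Proof of (1).** Let $E$ be any real number, $z=E+i\eta$ with $\eta>0$, and $m(z)=\int(z-x)^{-1}d\mu(x)$. Take $\varphi(x)=(z-x)^{-1}$ in (12), so that $\varphi[x,y]=\varphi(x)\varphi(y)$. Letting $N\to\infty$ gives $m(z)^2=\int V'(x)(z-x)^{-1}d\mu(x)$. Equivalently,
$$
\Big(m(z)-\tfrac12V'(E)\Big)^2=\tfrac14V'(E)^2-\int\frac{E-x}{z-x}\,V'[E,x]\,d\mu(x).
$$
The right side is bounded for $E$ in compact sets, uniformly in $\eta$. So $m$ is bounded there, and $\mu$ is absolutely continuous. Letting $\eta\downarrow0$, Stieltjes inversion shows that its density is given by
$$
\pi^2\rho(E)^2=\lim_{\eta\downarrow0}\big(\operatorname{Im}m(z)\big)^2=\Big(\int V'[E,x]\,d\mu(x)-\tfrac14V'(E)^2\Big)_+.
$$
This expression is continuous in $E$, and (1) follows. ∎
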